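\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\textsc{A short proof that planar Liouville graphs have the intersection property}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Curien and Georgakopoulos proved that two independent random walk paths on a planar Liouville graph meet almost surely. We give a short proof that uses no embedding. It also covers every graph with an excluded minor, as they conjectured.
\end{abstract}

\section{Introduction}
Throughout, $G=(V,E)$ is connected and locally finite; multiple edges and unbounded degrees are allowed. We call $G$ \emph{Liouville} if all its bounded harmonic functions are constant. We say that it has the \emph{intersection property} if, whatever their starting points, the ranges of two independent simple random walks share a vertex with probability one. This note gives a new proof of a result of Benjamini, Curien and Georgakopoulos.

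\begin{theorem}[\cite{BCG}]\label{main}
Every planar Liouville graph has the intersection property.
\end{theorem}

The only earlier proof we know is the original one; later papers such as \cite{AHNR,BvE} quote the result from there. That proof first establishes a zero--one law for the intersections of two walks. It then invokes the existence of a special embedding of $G$, in which rays in the transient end have no accumulation point, and uses plane topology to cut $G$ into three regions along three walks. Finally, the probability that a fourth walk ends up in a given region is evaluated in two incompatible ways.

Our proof needs none of these steps. It consists of the classical zero--one law for a single walk, which we reprove, and a greedy construction. All that it uses about the plane is that a finite planar graph has no $K_5$ minor. It therefore gives more. Say that $G$ has a \emph{$K_\infty$ minor} if there are disjoint connected sets $B_1,B_2,\ldots\subset V$, every two of which are joined by an edge.

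\begin{theorem}\label{minor}
A Liouville graph without the intersection property has a $K_\infty$ minor.
\end{theorem}

Theorem \ref{main} follows at once. Choose an edge between each two of $B_1,\ldots,B_5$, and in each $B_i$ a finite tree containing the ends of the chosen edges that lie there. The result is a finite subgraph of $G$ that contracts to $K_5$, so $G$ is not planar. Replacing $5$ by any integer shows that Theorem \ref{main} holds for graphs excluding an arbitrary finite minor. This was conjectured in \cite[Section 3]{BCG}, and we are not aware of a previous proof.

The idea of treating the ranges of some walks as obstacles for another one, and applying the zero--one law to the latter, comes from \cite{BCG}; the law itself goes back to Blackwell \cite{Bla}. The map $S\mapsto C(S)$ below is a variant of the \emph{havens} of graph minor theory, from which Alon, Seymour and Thomas \cite{AST} also build a complete minor one set at a time. Joining two infinite paths while avoiding several others is a familiar device in infinite graph theory, see e.g.\ the ray graphs of \cite{BEE}.

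\section{Proof}
Here is the idea. If we delete from a Liouville graph a set that random walk can avoid, then all walks end up in the same component of what remains. When the intersection property fails, ranges of walks provide such sets. Any two walks can then be joined by a path that avoids finitely many others, and this turns their tails into a complete minor.

\begin{proof}[Proof of Theorem \ref{minor}]
Let $G$ be Liouville, and write $P_x$ for the law of the walk $X=(X_n)_{n\geq0}$ started at $x$. A \emph{tail} of $X$ is a set $\{X_n,X_{n+1},\ldots\}$. Tails are connected. We say that $X$ \emph{settles} in a set if the set contains a tail of $X$, and we call $S\subset V$ \emph{thin} if $P_x(X\text{ settles in }V\setminus S)>0$ for some $x$. The Liouville property is used only to prove the following:
\begin{equation}\label{one}
\parbox{0.85\textwidth}{\itshape If $S$ is thin, then $G-S$ has a component $C(S)$ in which the walk settles almost surely, from every starting point.}
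\end{equation}
Indeed, a walk that settles in $V\setminus S$ settles in one of the countably many components of $G-S$. So for some component $C$ the function $h(x)=P_x(X\text{ settles in }C)$ is not identically zero. Being bounded and harmonic, it equals a constant $c>0$. By the Markov property and L\'evy's zero--one law,
\[
c=h(X_n)=P_x(X\text{ settles in }C\mid X_0,\ldots,X_n)\ \xrightarrow[n\to\infty]{}\ \mathbf 1_{\{X\text{ settles in }C\}}\qquad\text{a.s.}
\]
Hence $c=1$, which proves \eqref{one}. In particular, a finite union of thin sets is thin.

\medskip
Now suppose that independent walks from $x$ and $y$ have disjoint ranges with positive probability. Then $G$ is transient, since the walk from $y$ can avoid $x$, so finite sets are thin. Moreover, by Fubini's theorem, the range of the walk from $x$ is thin with positive probability.

Run independent walks $X^{1},X^{2},\ldots$ from $x$, with ranges $R_1,R_2,\ldots$. Almost surely infinitely many of these ranges are thin. For a finite set $F\subset V$ and a finite set $I$ of indices, put
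\[
S(F,I)=F\cup\bigcup_{i\in I}R_i .
\]
If $j\notin I$, then $X^j$ is independent of $S(F,I)$. So by \eqref{one}, almost surely, if this set is thin then $X^j$ settles in $C(S(F,I))$.\footnote{These events are measurable, because connectivity in $G-S$ is witnessed by finite paths.} There are only countably many triples $(F,I,j)$. We may therefore fix a realization in which this holds for all of them and infinitely many ranges are thin. Discard the walks whose range is not thin and renumber the others. Every $S(F,I)$ is now thin, and so:
\begin{equation}\label{two}
\parbox{0.85\textwidth}{\itshape For all finite $F$ and $I$, the walks $X^j$ with $j\notin I$ settle in one and the same component of $G-S(F,I)$.}
\end{equation}

The rest is deterministic. We construct disjoint, connected, pairwise adjacent sets $B_1,B_2,\ldots$, where $B_j$ is the union of a tail of $X^j$ and a finite set. Start with $B_1=R_1$. Given $B_1,\ldots,B_{j-1}$, let $I=\{1,\ldots,j-1\}$ and let $F$ be the finite set $\bigcup_{i\in I}(B_i\setminus R_i)$, so that $B_i\subset F\cup R_i$ for all $i\in I$. By \eqref{two}, some tail $T$ of $X^j$ misses $B_1,\ldots,B_{j-1}$.

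For each $i\in I$, apply \eqref{two} to $F$ and $I\setminus\{i\}$. The component it provides contains tails of both $X^j$ and $X^i$, so it meets both $T$ and $B_i$. It misses $B_\ell$ for every $\ell\in I\setminus\{i\}$. Follow a path from $T$ to $B_i$ inside this component, and stop just before its first visit to $B_i$. This gives a finite path $\gamma_i$ that starts in $T$, misses $B_1,\ldots,B_{j-1}$ and ends at a neighbour of $B_i$. Then
\[
B_j=T\cup\gamma_1\cup\dots\cup\gamma_{j-1}
\]
is connected, and it is disjoint from and adjacent to each of $B_1,\ldots,B_{j-1}$. This completes the induction, and the sets $B_j$ form a $K_\infty$ minor.
\end{proof}

\section{Concluding Remarks}

\paragraph{The converse.} It is classical that the intersection property implies the Liouville property on any graph. To see this, let $h$ be bounded and harmonic, and let $X$ and $Y$ be independent walks from $x$ and $y$. By the Markov property, their tails from time $n$ on meet a.s.\ for every $n$. So the bounded martingales $h(X_n)$ and $h(Y_n)$ have the same limit, and taking expectations gives $h(x)=h(y)$. By Theorem \ref{minor}, the two properties are thus equivalent for all graphs with no $K_\infty$ minor.

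\paragraph{Other Markov chains.} Reversibility played no role, and local finiteness served only to define the walk. The proof applies word for word to any irreducible Markov chain on a countable set, with $G$ the graph that joins two states whenever the chain can step from one of them to the other.

\paragraph{Limits of the method.} A $K_\infty$ minor does not prevent walks from intersecting. The lattice $\Z^3$ has the intersection property, and yet the sets $B_i=\{(i,n,0):n\geq1\}\cup\{(n,i,1):n\geq1\}$, $i\geq1$, form such a minor in it. In particular, Theorem \ref{minor} does not answer the question raised in \cite{BCG} about graphs that can be sphere-packed in $\mathbb R^3$.

\end{document}
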